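\documentclass[reqno,oneside,12pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{times,amssymb}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{pro}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem*{thmA}{Theorem A}
\newtheorem*{thmB}{Theorem B}
\newtheorem*{corC}{Corollary C}
\theoremstyle{definition}
\newtheorem{que}[thm]{Question}
\newtheorem{eg}[thm]{Example}

\def\C{\mathbf{C}}
\def\R{\mathbf{R}}
\def\Q{\mathbf{Q}}
\def\Z{\mathbf{Z}}
\def\F{\mathbf{F}}
\def\bfk{\mathbf{k}}
\def\kbar{\overline{\mathbf{k}}}
\def\Kbar{\overline{K}}
\def\Qbar{\overline{\mathbf{Q}}}
\def\P{\mathbb{P}}
\def\A{\mathbb{A}}
\def\HH{\mathbb{H}}
\def\Gm{\mathbb{G}_{\mathsf{m}}}
\def\Ga{\mathbb{G}_{\mathsf{a}}}
\def\cA{\mathcal{A}}
\def\cF{\mathcal{F}}
\def\cG{\mathcal{G}}
\def\Cr{\mathrm{Cr}}
\def\GL{\mathsf{GL}}
\def\SL{\mathsf{SL}}
\def\PGL{\mathsf{PGL}}
\def\dist{\mathsf{dist}}
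\def\bp{\mathrm{bp}}
\def\gr{\mathrm{gr}}
\def\Nm{\mathrm{N}}
\numberwithin{equation}{section}

\begin{document}

\title{Distortion in the plane Cremona group over an arbitrary field}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Cantat and Cornulier computed the distortion of plane Cremona transformations over algebraically closed fields of characteristic zero, and asked whether these two hypotheses are needed. We prove that their theorem holds over every field of positive characteristic, and over the real numbers, but fails over $\C(t)$ and $\Q_p$. Over any field of characteristic zero, an element of infinite order has powers of logarithmic length if and only if it is elliptic and its torus is split by a compositum of quadratic extensions.
\end{abstract}

\maketitle

\section{Introduction}

Let $\bfk$ be any field, and let $\Cr_2(\bfk)$ be the group of birational transformations of $\P^2_\bfk$. We want to know how the distortion of an element of $\Cr_2(\bfk)$ depends on $\bfk$. Three ingredients are used: (1) a ring of sequences of scalars that can be produced by short words; (2) Frobenius twists, in positive characteristic; (3) a decomposition of long words of bounded degree, which comes from hyperbolic geometry and turns distortion into a unit equation.

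\subsection{Distortion and relative growth}
The letter $S$ always denotes a finite symmetric subset of $\Cr_2(\bfk)$ containing the identity, and $|\cdot|_S$ is the word length. For $f\in\langle S\rangle$ of infinite order, the {\bf distortion function} and the {\bf relative growth} are
\[
\delta_{f,S}(\ell)=\max\{n : f^n\in S^\ell\},\qquad \gr_{f,S}(\ell)=\#\{n : f^n\in S^\ell\}.
\]
Write $\alpha\preceq\beta$ when $\alpha(\ell)\le C\beta(C\ell)+C$ for some $C>0$. As in \cite{CC}, $f$ is {\bf undistorted} if $\delta_{f,S}\preceq\ell$ for all $S$. It has {\bf exponential distortion} if $\delta_{f,S}\preceq\exp$ for all $S$ and $\delta_{f,S}\succeq\exp$ for some $S$; doubly exponential distortion is defined in the same way. We say that $f$ has {\bf logarithmic powers} if $|f^n|_S=O(\log n)$ for some $S$; then $\delta_{f,S}$ and $\gr_{f,S}$ are both at least exponential (see \cite{LMR}). None of these properties, nor the estimates below, is affected when $f$ is replaced by a conjugate or by a non-trivial power.

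\subsection{Distortion in $\Cr_2(\bfk)$}
An element $f$ is {\bf elliptic} if the sequence $\deg(f^n)$ is bounded. Cantat and Cornulier \cite[Theorem 1.5]{CC} proved that non-elliptic elements are undistorted, over any field (see also \cite{BD,BF2} for parabolic elements). When $\bfk$ is algebraically closed of characteristic $0$, they proved that an elliptic element of infinite order has doubly exponential distortion if one of its powers is conjugate to a unipotent element of $\PGL_3(\bfk)$, and exponential distortion otherwise. Their Question 1.6(A) asks whether the assumptions on $\bfk$ can be removed. In positive characteristic, no assumption is needed.

\begin{thmA}
Let $\bfk$ be any field of positive characteristic. Every elliptic element of infinite order has exponential distortion in $\Cr_2(\bfk)$.
\end{thmA}

In characteristic $0$ there is a fourth type of element. The Zariski closure of the group generated by an elliptic element $f$ contains a unique maximal torus $T_f$. It is defined over $\bfk$ and has dimension $\le2$, and the {\bf eigenvalues} of $f$ are the values of its characters on a suitable power of $f$ (see \S\ref{par:tori}). Call a torus {\bf multiquadratic} if it is split by a compositum of quadratic extensions of $\bfk$.

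\begin{thmB}
Let $\bfk$ be any field of characteristic $0$, and let $f\in\Cr_2(\bfk)$ be elliptic, of infinite order.
\begin{enumerate}
\item If $T_f$ is trivial, $f$ has logarithmic powers and doubly exponential distortion.
\item If $T_f$ is non-trivial and multiquadratic, $f$ has logarithmic powers and exponential distortion.
\item If $T_f$ is not multiquadratic, then $\gr_{f,S}(\ell)=e^{o(\ell)}$ for every $S$, so $f$ does not have logarithmic powers. If moreover an eigenvalue of $f$ is transcendental over $\Q$, then $\delta_{f,S}(\ell)=e^{o(\ell)}$ for every $S$.
\end{enumerate}
\end{thmB}

\begin{corC}
Let $\bfk$ be a field of characteristic $0$ which is not algebraic over $\Q$. The theorem of Cantat and Cornulier holds in $\Cr_2(\bfk)$ if and only if $\bfk$ has no Galois extension whose group is cyclic of order $3$ or $4$, or dihedral of order $6$ or $8$.
\end{corC}

\begin{eg}
An irrational rotation of the plane has exponential distortion in $\Cr_2(\R)$. The companion matrix of $X^3-tX-1$ has subexponential distortion in $\Cr_2(\C(t))$, and exponential distortion as soon as one of its eigenvalues is added to the field. The companion matrix of $X^3-X-1$ does not have logarithmic powers in $\Cr_2(\Q)$.
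\end{eg}

\begin{que}
Are the elements of Theorem B(3) undistorted? We do not know. When their eigenvalues are algebraic, our subexponential bound is proved for $\gr_{f,S}$ only, not for $\delta_{f,S}$; this is why Corollary~C leaves out the algebraic extensions of $\Q$.
\end{que}

\subsection{Earlier work}
The use of monomial maps to distort diagonal ones, and the height estimate of Section~\ref{sec:heights}, are taken from \cite{CC}. Lemma~\ref{lem:additive} is a matrix form of the folding lemma for continued fractions (compare \cite{Ni}). The study of elements that almost fix a long geodesic segment goes back to Cantat and Lamy \cite{CL}, and the exceptional role of tori, for axes of loxodromic elements, appears in \cite{Ur}. Lemma~\ref{lem:count} follows Mumford's gap principle, as developed by R\'emond \cite{Re}.

\section{Bounded subgroups and their tori}

\subsection{Linearization}
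We use the Zariski topology of $\Cr_2(\kbar)$ and the following facts from \cite[\S2]{BF1}. Translations and inversion are homeomorphisms; hence a product of irreducible subsets is irreducible. The set $\Cr_{\le d}$ of maps of degree $\le d$ is closed, and is the image of an algebraic variety under a continuous closed map; hence it is noetherian, of finite dimension. Closed subgroups of bounded degree are algebraic groups.

\begin{lem}\label{lem:lin}
Let $\Gamma$ be a subgroup of $\Cr_2(\bfk)$ whose closure $H$ is irreducible and contained in $\Cr_{\le d}$. There is a birational map $\P^2\dasharrow Y\subset\P^N$, given by linearly independent forms of degree $\le d$ with coefficients in $\bfk$, that conjugates $H$ to a closed $\bfk$-subgroup of $\PGL_{N+1}$. Its inverse is a linear projection.
\end{lem}

\begin{proof}
By Weil's regularization theorem, $H$ acts regularly on a smooth projective surface $X$ birational to $\P^2_{\kbar}$. Let $\Lambda$ be the strict transform of the net of lines. Being connected, $H$ preserves the class of $\Lambda$, so the nets $\tau^{-1}\Lambda$, for $\tau\in H$, span an $H$-invariant linear system $W$. Fix a smooth surface $X'$ dominating $X$ and $\P^2$. The fixed parts of the pull-backs of $W$ and $\tau^{-1}\Lambda$ are supported on the finitely many exceptional curves of $X'\to X$, and they coincide for $\tau$ in a dense open subset $H_0$ of $H$. Thus the strict transform of $W$ in $\P^2$ is spanned by the components of the elements of $\Gamma\cap H_0$. It has degree $\le d$ and is defined over $\bfk$, and the associated map is inverted by a projection because $W\supset\Lambda$. The linear map induced by an element of $\Gamma$ is the unique solution, up to a scalar, of a linear system over $\bfk$. So the image of $H$ is the closure of a group of $\bfk$-points.
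\end{proof}

\subsection{Tori and eigenvalues}\label{par:tori}
Assume that $H$ is commutative. It has a unique maximal torus $T$, and $T$ is defined over $\bfk$. The differences of the weights of $T$ on $\P^N$ generate its character group. Hence $T$ acts freely on a dense open subset of $Y$, and $\dim T\le2$. Also, every character $\chi$ of $H$ has an {\bf eigenfunction}, that is, a non-zero rational function $\varphi_\chi$ on $\P^2_{\kbar}$ with
\[
\varphi_\chi\circ\tau=\chi(\tau)\varphi_\chi\qquad(\tau\in H).
\]
If $\dim T=2$, then $H=T$, and the choice of a general $\bfk$-point conjugates the action to that of $T$ on itself. (Over a finite field elliptic elements have finite order, so we always assume $\bfk$ infinite.)

The Galois group acts on the characters of $T$ through a finite subgroup of $\GL_r(\Z)$, with $r\le 2$. If this subgroup has exponent $\le2$, then $T$ is multiquadratic: it is split by at most two quadratic extensions, and is isogenous to a product of one-dimensional tori. Otherwise $\dim T=2$ and some element of the Galois group acts with order $3$ or $4$.

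Let $f$ be elliptic. After replacing $f$ by a power, the closure $H$ of $f^\Z$ is connected. We set $T_f=T$, and the eigenvalues of $f$ are the numbers $\chi(f)$. By density, $\chi(f)$ is not a root of unity when $\chi$ is non-trivial. In characteristic $p>0$, some $f^{p^j}$ is semisimple, so $H=T_f$. In characteristic $0$, $H$ is $T_f$ or $T_f\times\Ga$.

\section{Heights and upper bounds}\label{sec:heights}

Let $K$ be a number field, or a finite extension of $\kappa(t)$ for some field $\kappa$, and let $h$ be the logarithmic Weil height over $\Kbar$ (see \cite{BG}). The height of a tuple of polynomials is the projective height of its vector of coefficients. Let $h_1$ be the variant that uses $\ell^1$-norms at archimedean places; then $h\le h_1\le h+\log M$, where $M$ is the number of coefficients. If $P$ is homogeneous of degree $d$, a place by place estimate gives
\begin{equation}\label{eq:comp}
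h_1(P\circ Q)\le h_1(P)+d\,h_1(Q).
\end{equation}
This remains true when $P$ and $Q$ depend polynomially on extra variables.

\begin{lem}[compare {\cite[Proposition 3.9]{CC}}]\label{lem:height}
Let $S\subset\Cr_2(K)$. There is a constant $C_S$ such that $h(g)\le C_S^\ell$ for all $g\in S^\ell$. For every non-zero rational function $\varphi$ over $\Kbar$, there is a constant $C$ such that $h(a)\le C^\ell$ whenever $g\in S^\ell$ and $\varphi\circ g=a\varphi$.
\end{lem}

\begin{proof}
By \eqref{eq:comp}, composing the formulas of $\ell$ generators gives a triple whose degree and height are at most exponential in $\ell$. Removing a common factor increases the height by at most a constant times the degree (Gauss' lemma, and \cite[1.6.13]{BG} for number fields). If $\varphi=A/B$, then $(A\circ g)B=a\,(B\circ g)A$; so $a$ is a quotient of two coefficients of the pair $((A\circ g)B,(B\circ g)A)$.
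\end{proof}

\begin{pro}\label{pro:upper}
If $f\in\Cr_2(\bfk)$ is elliptic and $T_f$ is non-trivial, then $\delta_{f,S}\preceq\exp$ for every $S$.
\end{pro}

\begin{proof}
In characteristic $0$, apply \cite[Theorem 1.5]{CC} over $\kbar$. In characteristic $p$, take an eigenvalue $a$ that is not a root of unity; it is transcendental over $\F_p$. The field generated by $a$ and the coefficients of $S$ is finite over $\kappa(a)$, for a subfield $\kappa$ over which $a$ is transcendental. Then $h(a)>0$, and $f^n\in S^\ell$ implies $|n|h(a)\le C^\ell$.
\end{proof}

\section{Multiquadratic tori and logarithmic powers}\label{sec:multi}

In this section the characteristic is arbitrary.

\begin{pro}\label{pro:multi}
If $f\in\Cr_2(\bfk)$ is elliptic and $T_f$ is multiquadratic, then $f$ has logarithmic powers.
\end{pro}

\subsection{Short sequences}
Fix an infinite set $I$ of integers $\ge2$; in this section, $I$ consists of all of them. A sequence $(g_n)_{n\in I}$ in $\Cr_2(\bfk)$ is {\bf short} if $|g_n|_S=O(\log n)$ for some $S$. Short sequences form a group that contains the constant sequences. Set $t_r(x,y)=(x+r,y)$ and
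\[
\cA=\{(r_n)\in\bfk^I : (t_{r_n})\text{ is short}\}.
\]
The elementary matrices $e_{ij}(r)\in\PGL_3(\bfk)$ are conjugate to $t_r$ by permutation matrices, and $[e_{12}(r),e_{23}(s)]=e_{13}(rs)$. Therefore \emph{$\cA$ is a $\bfk$-algebra, and the elementary group $E_3(\cA)$ consists of short sequences.}

\begin{lem}\label{lem:scalars}
Let $T$ be a one-dimensional $\bfk$-torus and $\tau\in T(\bfk)$. The maps $(z,y)\mapsto(\tau^nz,y)$ of the rational surface $T\times\A^1$ form a short sequence, and $(\lambda(\tau^n))\in\cA$ for every regular function $\lambda\in\bfk[T]$.
\end{lem}

\begin{proof}
The group $\SL_2(\Z)\ltimes\Z^2$ acts on $T\times T$, with $(m,n)$ acting as the translation by $(\tau^m,\tau^n)$, and $(n,0)$ has length $O(\log n)$ in this group \cite[Lemma 3.1]{CC}. Since $T$ is birational to $\A^1$, the first assertion follows. Now write $\lambda(z'z^{-1})=\sum_j\varphi_j(z')\psi_j(z)$, with $\psi_j\neq0$. Conjugating $(z,y+\varphi_j(z))$ by $(\tau^nz,y)$ and then by $(z,\psi_j(z)y)$ yields the short sequence $(z,y+\psi_j(z)\varphi_j(\tau^nz))$. The product over $j$ is $(z,y+\lambda(\tau^n))$.
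\end{proof}

\subsection{M\"obius transformations}
Let $B=\bfk\oplus\bfk\epsilon$ be a quadratic algebra, with $\epsilon^2=e\epsilon+D$. Identify $(x,y)$ with $w=x+\epsilon y$. Then $\gamma=\left(\begin{smallmatrix}a&b\\c&d\end{smallmatrix}\right)$ defines an element $m_B(\gamma)\colon w\mapsto(aw+b)/(cw+d)$ of $\Cr_2(\bfk)$.

\begin{lem}\label{lem:mobius}
Let $L/\bfk$ be a separable quadratic extension, and let $\gamma_0\in\SL_2(\bfk)$ be the matrix of the multiplication by an element of $L$ of norm $1$. Then $m_B(\gamma_0)$ has logarithmic powers.
\end{lem}

\begin{proof}
Consider the maps
\begin{gather*}
R_\gamma=\Big(\frac{ax+b}{cx+d},\frac{y}{cx+d}\Big),\quad
M_\gamma=\Big(\frac{ax+b}{cx+d},y\Big),\quad
U_r=(x-Dry^2,y),\\
V_c=\Big(\frac{x}{1+ecy},\frac{y}{1+ecy}\Big),\quad
\Delta_c=\Big(\frac{x}{1-ecy-Dc^2y^2},y\Big).
\end{gather*}
For $\gamma\in\SL_2(\bfk)$ we have
\begin{equation}\label{eq:factor}
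m_B(\gamma)=R_\gamma\circ M_\gamma^{-1}\circ\Delta_c\circ U_{ac}\circ V_c\circ R_\gamma .
\end{equation}
To check this, set $Z=cx+d+ecy$. Then $V_cR_\gamma(x,y)=(\xi,s)$, where $\xi=(ax+b)/Z$ and $s=y/Z$. On the other hand, $R_\gamma^{-1}m_B(\gamma)(x,y)=(x-Dcy^2/Z,\,s)$, and $M_\gamma$ maps this point to $\big((\xi-Dacs^2)/(1-ecs-Dc^2s^2),\,s\big)$.

Let $(c_n)\in\cA$. The sequences $(U_{c_n})$ and $(V_{c_n})$ are conjugate, by fixed maps, to $(t_{-Dc_n})$ and $(t_{ec_n})$. For $\gamma_n=\left(\begin{smallmatrix}1&0\\c_n&1\end{smallmatrix}\right)$, the sequences $(m_B(\gamma_n))$, $(R_{\gamma_n})$ and $(M_{\gamma_n})$ are conjugate to $(t_{c_n})$. By \eqref{eq:factor}, $(\Delta_{c_n})$ is short.

Now take $\gamma_n=\gamma_0^{2n}$. By Lemma~\ref{lem:scalars}, $(M_{\gamma_n})$ is short and the entries of $(\gamma_0^n)$ are in $\cA$. The conjugation of $L$ provides $\iota\in\SL_3(\bfk)\subset E_3(\cA)$ such that $\iota A\iota^{-1}=A^{-1}$, where $A=(\mathrm{diag}(\gamma_0^n,1))\in\SL_3(\cA)$. By Suslin's theorem \cite{Su}, $E_3$ is normal in $\GL_3$ over every commutative ring. So $A^2=(A\iota A^{-1})\iota^{-1}$ is in $E_3(\cA)$, and $(R_{\gamma_n})$ is short. All factors on the right of \eqref{eq:factor} are now short.
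\end{proof}

\subsection{One-dimensional tori}

\begin{lem}\label{lem:rankone}
Let $T$ be a one-dimensional $\bfk$-torus acting birationally and generically freely on $\P^2_\bfk$. Every $\tau\in T(\bfk)$ has logarithmic powers.
\end{lem}

\begin{proof}
By L\"uroth's theorem the field of invariants is $\bfk(s)$, and the plane is birationally a $T$-torsor over this field. If the torsor is trivial, Lemma~\ref{lem:scalars} applies. Otherwise $T$ is the norm one torus of a separable quadratic extension $L$, and the torsor is $\Nm_L(z)=P(s)$, with $T$ acting on $z$. Modulo norms, we may assume that $P$ is a squarefree polynomial whose irreducible factors stay irreducible over $L$. Homogenize it to a squarefree form $P(s_0,s_1)$ of even degree. The conic bundle $\Nm_L(z)=P(s_0,s_1)v^2$ over $\P^1$ is regular, has integral fibers, and its canonical class has self-intersection $8-\deg P$. For a $\bfk$-rational Mori fiber space of dimension $2$ this number is at least $5$ (\cite{Is} for perfect fields, \cite[Theorem C]{BFSZ} in general). Thus $\deg P\le2$.

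Since $\bfk$-points are dense, $P$ takes a non-zero value which is a norm. So $\deg P=2$, and after a change of coordinates $P$ is the norm form of a quadratic algebra $B'$. Our surface is birational to the quadric $\Nm_L(z)=\Nm_{B'}(b)$ in $\P(L\oplus B')$.

Let $\sigma$ and $\sigma'$ be the standard involutions of $L$ and $B'$, and let $B\subset L\otimes B'$ be the algebra fixed by $\sigma\sigma'$. By descent, $L\otimes B'=L\otimes B\simeq B^2$. The map
\[
m\in L\otimes B'\longmapsto (z,b)=(m\,\sigma'(m),\,m\,\sigma(m))
\]
induces a rational map from the projective line over $B$ to the quadric. It is birational: over $L$, we have $L\otimes B'=B'\times B'$, and on the representatives $(m_1,1)$ it reads $m_1\mapsto(\Nm(m_1):1:m_1)$. Multiplying $m$ by $\tau$ changes $(z,b)$ into $(\tau^2z,b)$. So $\tau^2$ is conjugate to a map $m_B(\gamma_0)$ as in Lemma~\ref{lem:mobius}.
\end{proof}

\subsection{Proof of Proposition~\ref{pro:multi} and of Theorem B(1), (2)}
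A power of $f$ is a product of commuting elements, each in a one-dimensional $\bfk$-subtorus of $T_f$ or, in characteristic $0$, in the factor $\Ga$. Lemma~\ref{lem:rankone} deals with the former. Since $\Ga$-torsors over $\bfk(s)$ are trivial, a non-trivial element of $\Ga(\bfk)$ is conjugate to $t_1$, which has logarithmic powers in the group generated by $t_1$ and $g=(2x,y)$. This proves the proposition. With Proposition~\ref{pro:upper}, we get Theorem B(2). Finally, $t_{2^n}=g^nt_1g^{-n}$ is short, so $t_1$ has at least doubly exponential distortion; the matching upper bound is \cite[Theorem 1.5]{CC} over $\kbar$. This gives Theorem B(1). \qed

\section{Frobenius twists and distortion in positive characteristic}\label{sec:charp}

Let $\bfk$ have characteristic $p>0$. We set $q=p^2$ and now take
\[
I=\{n=q^i : i \text{ is a power of } q\}.
\]
If $(f^n)_{n\in I}$ is short, then $\delta_{f,S}\succeq\exp$ for some $S$, because consecutive values of $i$ have ratio $q$. In view of Propositions~\ref{pro:upper} and~\ref{pro:multi}, Theorem~A reduces to the following statement.

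\begin{pro}\label{pro:charp}
Let $T$ be a two-dimensional $\bfk$-torus which is not multiquadratic. For every translation $f$ of $T$ by a $\bfk$-point, $(f^n)_{n\in I}$ is short.
\end{pro}

\subsection{Additive polynomials}
Additive polynomials are multiplied by composition.

\begin{lem}\label{lem:additive}
Let $\phi\in\bfk[X]$ be additive. If $S$ is large enough, then $|t_{\phi^m(r)}|_S\le2|t_r|_S+20m$ for all $r\in\bfk$ and $m\ge1$.
\end{lem}

\begin{proof}
The group $\SL_2(\F_p[\phi])$ acts on $\A^2$ by additive automorphisms. Define $A_0=e_{21}(1)$ and, for $j\in\{0,1\}$ and $2m+j\ge1$, $A_{2m+j}=A_me_{12}(\phi^j)A_m^{-1}$. By induction, the lower left entry of $A_m$ is $\pm\phi^m$, and $A_m$ has length $\le4m$ for $m\geq 1$. The commutator of $e_{12}(1)$ and $A_mt_rA_m^{-1}$ is $t_{\pm\phi^m(r)}$.
\end{proof}

Since $i$ is a power of $p$, we have $1+\phi+\dots+\phi^{i-1}=(\phi-1)^{i-1}$. Hence
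\begin{equation}\label{eq:sum}
\big(r+\phi(r)+\dots+\phi^{i-1}(r)\big)_{n\in I}\in\cA\qquad(r\in\bfk).
\end{equation}

\subsection{Frobenius maps}
Let $F_n$ be the map that raises coordinates to the power $n$, and let $g^{[n]}$ be obtained by raising the coefficients of $g$ to the power $n$. Thus $F_n\circ g=g^{[n]}\circ F_n$. If $\Phi=c\circ F_q$ with $c\in\Cr_2(\bfk)$, then $\Phi^i=c_n\circ F_n$ for a unique $c_n\in\Cr_2(\bfk)$; we call $\Phi$ {\bf short} if $(c_n)$ is short. Let $\cF$ be the group of all $g\in\Cr_2(\bfk)$ for which $(g^{[n]})$ is short. It contains $\PGL_3(\F_p)$ and the diagonal maps, hence $\PGL_3(\bfk)$. Note that
\begin{equation}\label{eq:twist}
\Phi g=g\Phi\ \Rightarrow\ g^{[n]}=c_n^{-1}gc_n,\qquad\quad
\Phi f=f^q\Phi\ \Rightarrow\ f^n=c_nf^{[n]}c_n^{-1}.
\end{equation}

\begin{eg}\label{eg:B}
If $B$ is an \'etale quadratic algebra, $w\mapsto w^q$ is short. Indeed, write $\epsilon^n=\mu_n+\nu_n\epsilon$; then $c_n$ is $\Lambda_n=(x+\mu_ny,\nu_ny)$. For $p$ odd, choose $\epsilon^2=D$, so that $\mu_n=0$ and $\nu_n=D^{(n-1)/2}$. For $p=2$, choose $\epsilon^2=\epsilon+D$, so that $\nu_n=1$ and $\mu_n=\sum_{j<i}\mu_q^{q^j}$, and use \eqref{eq:sum}.
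\end{eg}

Let $X_0$ be a variety over $\F_p$, with a finite group of $\F_p$-automorphisms. A homomorphism from the Galois group of $\bfk$ to this group defines a {\bf twist} of $X_0$ over $\bfk$, and $F_q$ descends to an endomorphism of the twist. For a torus, this endomorphism is the $q$-th power map.

Let $\cG\subset\PGL_2(\bfk)^I$ be the group generated by the translations by elements of $\cA$, and by the sequences $(\tau^{m_n})$ with $\tau\in\PGL_2(\bfk)$ and $|m_n|\le n$. By Proposition~\ref{pro:multi}, both $m_B$ and the Veronese homomorphism $\PGL_2\to\PGL_3$ map $\cG$ to short sequences.

\begin{lem}\label{lem:line}
Let $(\P^1_\bfk,\Phi)$ be a twist of $(\P^1,F_q)$ through a subgroup $\mathfrak{S}_3$ of $\PGL_2(\F_p)$. Then $\Phi^i=\gamma_n\circ F_n$ with $(\gamma_n)\in\cG$.
\end{lem}

\begin{proof}
The conclusion does not depend on the coordinate, because $(\gamma^{[n]})\in\cG$ for all $\gamma\in\PGL_2(\bfk)$: this is clear for diagonal matrices and for $\PGL_2(\F_p)$. The $3$-cycles fix one or two points, defined over $\F_q$. So $\Phi$ has a Galois invariant set of one or two fixed points. Put $m=(n-1)/(q-1)$. If $\Phi$ fixes a $\bfk$-point, we may write $\Phi(z)=\phi(z)+\beta$ with $\phi(z)=\alpha z^q$. Then $\gamma_n(z)=\alpha^mz+\sum_{j<i}\phi^j(\beta)$, and \eqref{eq:sum} applies. Otherwise, the complement of the two fixed points is a one-dimensional torus, once an origin is chosen, and $\Phi=\tau\circ\Phi_0$, where $\tau$ is a translation and $\Phi_0$ is the $q$-th power map. Then $\Phi^i=\tau^m\circ\Phi_0^i$, and the first case applies to $\Phi_0$.
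\end{proof}

\begin{lem}\label{lem:quadratic}
The group $\cF$ contains every quadratic element of $\Cr_2(\bfk)$ with three distinct base points in $\P^2(\bfk^{\rm sep})$. If $\psi$ and $\psi'$ are stereographic projections of a smooth quadric surface from $\bfk$-points, then $\psi'\psi^{-1}\in\cF$.
\end{lem}

\begin{proof}
Up to linear maps on both sides, such a quadratic map is the inversion of $\P(E)$, for an \'etale cubic algebra $E$. It commutes with the $q$-th power map $\Phi$ of $\P(E)$. This plane is a twist of $\P^2$ by permutations of the coordinates. The smooth conic $xy+yz+zx=0$ gives a $\Phi$-invariant conic in $\P(E)$, which has a divisor of degree $3$ and is therefore isomorphic to $\P^1_\bfk$. In coordinates where it is the Veronese conic, the linear maps $c_n$ are the images of the maps $\gamma_n$ of Lemma~\ref{lem:line}. So $\Phi$ is short, and \eqref{eq:twist} gives the first assertion. Two stereographic projections whose centers are not on a common line of the quadric differ by such a quadratic map. The general case follows by using a third center.
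\end{proof}

\subsection{Proof of Proposition~\ref{pro:charp}}\label{par:toric}
Let $\Phi$ be the $q$-th power map of $T$; it satisfies $\Phi f=f^q\Phi$. By \eqref{eq:twist}, it suffices to find a birational map $\psi\colon T\dasharrow\P^2_\bfk$ such that $\psi f\psi^{-1}\in\cF$ and $\psi\Phi\psi^{-1}$ is short. Every finite subgroup of $\GL_2(\Z)$ is conjugate to a group of symmetries of the hexagonal or of the square lattice. This leaves two cases.

\subsubsection{The hexagonal case}
Here $T$ is the open orbit of a twist $X$ of the toric del Pezzo surface of degree $6$. Let $x\in T(\bfk)$. Blow up $x$, and contract the fibers through $x$ of the three conic bundles. This gives a smooth quadric $Q_x$, the image of $X$ under $|-K_X-2x|$. By Lemma~\ref{lem:quadratic}, the maps $X\dasharrow Q_x\dasharrow\P^2$ obtained by stereographic projection lie in a single coset $\cF\psi_x$. For a general $y\in T(\bfk)$, the blow-up of $x$ and $y$ is a del Pezzo surface, split over $\bfk^{\rm sep}$. The nets $|-K_X-2x-y|$ and $|-K_X-x-2y|$ define two contractions of this surface onto the plane, and their intersection number is $2$. So they differ by a quadratic map as in Lemma~\ref{lem:quadratic}. Hence the coset $\cF\psi_x$ does not depend on $x$. As $f$ permutes the quadrics $Q_x$, we get $\psi f\psi^{-1}\in\cF$ for every $\psi$ in this coset.

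Take $x=1$. The construction is then a twist of the same construction over $\F_p$. The exceptional curve becomes a smooth plane section $\Delta\simeq\P^1_\bfk$ of $Q_1$, twisted through the permutations of the three contracted points. Over $\bfk^{\rm sep}$, the rulings identify $Q_1$ with $\Delta\times\Delta$, and $\Phi$ acts diagonally. So $Q_1$ is the projective line over the quadratic algebra $B$ of the rulings. Its affine coordinate $w\in B$ is a stereographic projection, and $\Phi^i(w)=\gamma_n(w^n)$, with $(\gamma_n)$ as in Lemma~\ref{lem:line}. Thus $c_n=m_B(\gamma_n)\Lambda_n$ is short.

\subsubsection{The square case}
Here $T$ is the Weil restriction of a one-dimensional torus $T'$ over a separable quadratic extension $B$ of $\bfk$. It is the open orbit of a quadric, the projective line over $B$. A coordinate $w$ on $T'$ with its pole at $1$ defines a stereographic projection $\psi$. Since $\psi f$ is another one, $\psi f\psi^{-1}\in\cF$.

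If $p$ is odd, put the zero of $w$ at $-1$. Then $\Phi(w)=\alpha w^q$ with $\alpha\in B^\times$, and $c_n=\alpha^{(n-1)/(q-1)}\Lambda_n$ is short by Proposition~\ref{pro:multi}.

If $p=2$, the inversion of $\Gm$ reads $z\mapsto z+1$ in the coordinate $z=1/(u+1)$. So we can take for $w$ a translate of $z$, and $\Phi(w)=w^4+\beta$. Then $c_n$ is $\Lambda_n$ followed by the translation by
\[
\beta+\beta^4+\dots+\beta^{4^{i-1}}=r_i+s_i\epsilon .
\]
Set $\phi(r)=r^4$ and keep the notation of Example~\ref{eg:B}. By \eqref{eq:sum}, $s_i=\sum_{j<i}\phi^j(s_1)$ defines an element of $\cA$. Cutting a sum of $4i$ terms into four blocks, we find
\[
r_{4i}=(1+\phi)^{3i}(r_i)+\sum_{0\le j'<j\le3}\phi^{j'i}(\mu_n)\,\phi^{ji}(s_i).
\]
The last sum is in the ring $\cA$, by Lemma~\ref{lem:additive}. The same lemma, applied to $1+\phi$, gives $|t_{r_{4i}}|_S\le2|t_{r_i}|_S+O(i)$. Hence $|t_{r_i}|_S=O(i)$, and $(c_n)$ is short. This ends the proof of Proposition~\ref{pro:charp} and of Theorem~A. \qed

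\section{Loops in the Picard-Manin space}\label{sec:loops}

From now on $\bfk$ has characteristic $0$. The group $\Cr_2(\bfk)$ acts by isometries on an infinite dimensional real hyperbolic space $\HH_\infty$, with a base point $o$ such that $\cosh\dist(o,go)=\deg(g)$ (see \cite[\S5]{CC}). The number $\bp(g)$ of base points of $g$ over $\kbar$ is symmetric and subadditive \cite{BD}. We fix $S$ and set $G=\langle S\rangle$. A {\bf torus of $G$} is a torus which is the closure of a subgroup of $G$.

\begin{thm}\label{thm:loops}
Let $d_0,N\ge1$ be integers and let $\eta>0$. There are finitely many multiquadratic tori of $G$ with the following property. For $\ell$ large, every $w\in S^\ell$ of degree $\le d_0$ is a product of at most $4N+4$ elements, each of which either
\begin{itemize}
\item has length $\le2\ell/N$ and degree $\le e^{5\eta\ell}$, or
\item has length $\le2\ell$ and belongs to one of these tori.
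\end{itemize}
\end{thm}

\subsection{Groups with two bounded conjugates}

\begin{lem}\label{lem:rigid}
Let $H$ be the closure of a subgroup of $\Cr_2(\bfk)$, and let $g\in\Cr_2(\bfk)$. Assume that $H$ is irreducible, and that $H$ and $g^{-1}Hg$ are contained in $\Cr_{\le d}$. Then $H$ is a (possibly trivial) multiquadratic torus, or $\deg(g)\le C(d)(1+\bp(g))$.
\end{lem}

\begin{proof}
Suppose that $H$ is not a torus, so that it contains a copy of $\Ga$. In the space $\P^N$ of Lemma~\ref{lem:lin}, the orbits of $\Ga$ are given by exponentials of nilpotent matrices, hence have degree $\le N\le 2d^2$. The same bound holds for their projections to the plane. The orbits therefore form a pencil of rational curves of degree $a\le2d^2$, which $g^{-1}$ maps to a pencil of degree $a'\le2d^2$.

Blow up the base points of the first pencil and those of $g^{-1}$. Let $F$ be the class of the fibers, and let $A$, $A'$ be the two pull-backs of a line: $A\cdot F=a$, $A'\cdot F=a'$ and $A\cdot A'=\deg(g)$. Contract curves in fibers to reach a Hirzebruch surface, and let $E_1,\dots,E_s$ be the total exceptional classes; we have $s\le a^2+\bp(g)$. Since $E_j$ and $F-E_j$ are effective, $0\le A\cdot E_j\le a$ and $0\le A'\cdot E_j\le a'$. The class $\Theta=a'A-aA'$ is orthogonal to $F$, so it is a combination of $F$ and the $E_j$. Thus
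\[
2aa'\deg(g)-a^2-a'^2=-\Theta^2=\sum_j(\Theta\cdot E_j)^2\le s\,(aa')^2 .
\]

Suppose now that $H$ is a torus which is not multiquadratic. Its character group, written additively, is a free module of rank $1$ over $\Z[\zeta]$, where the root of unity $\zeta$ has order $3$ or $4$ and acts as an element of the Galois group. Let $\chi_0$ be a generator. Eigenfunctions are unique up to a scalar, and $\|\chi\|=\deg(\varphi_\chi)$ is a $\zeta$-invariant norm. A quotient of two weight vectors in Lemma~\ref{lem:lin} gives $\chi\ne0$ with $\|\chi\|\le d$. We have $\chi_0=(\alpha+\beta\zeta)\chi$ with $\alpha,\beta\in\Q$ and $|\alpha+\beta\zeta|\le1$. So $|\alpha|,|\beta|\le2$ and $\|\chi_0\|\le4d$. The birational map $\psi=(\varphi_{\chi_0},\varphi_{\zeta\chi_0})$ has degree $\le8d$. The same argument for $g^{-1}Hg$ gives $\deg(\psi\circ g)\le8d$, whence $\deg(g)\le64d^2$.
\end{proof}

\subsection{Elements that almost fix a long segment}

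\begin{lem}\label{lem:segment}
Let $R,M\ge1$. If $L$ is large enough, and $g_-,g_+\in G$ have length $\le ML$ and satisfy
\begin{equation}\label{eq:segment}
\dist(o,g_\pm o)\le L+R,\qquad\dist(g_-o,g_+o)\ge2L-R,
\end{equation}
then $Y=\{y\in G:\dist(yg_\pm o,g_\pm o)\le2R\}$ is covered by finitely many cosets $Ty$, where $y\in G$ and $T$ is a multiquadratic torus of $G$.
\end{lem}

\begin{proof}
Let $d_1=\lceil\cosh(4R+3)\rceil$ and $m=\dim\Cr_{\le d_1}$. By \eqref{eq:segment}, the segment $[g_-o,g_+o]$ contains a point $z$ with $\dist(o,z)\le2R+1$, and $z$ is at distance $\ge L-4R-1$ from both ends. By convexity, every $y\in Y$ moves $z$ by at most $2R$; in particular $Y$ has bounded degree. Moreover, $y^{-1}z$ lies on a segment whose ends are $2R$-close to $g_\pm o$, so its distance to the line through $g_\pm o$ is at most $2\sinh(2R)e^{-(L-4R-1)}$. For $L$ large, we can thus cover $Y$ by finitely many subsets $Y_1$ such that $Y_1^{-1}z$ has diameter $\le1/(m+1)$. By noetherianity we may take them irreducible.

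The set $W=Y_1Y_1^{-1}$ is irreducible, symmetric, and contains the identity. The elements of $W^{m+1}$ move $z$ by at most $1$, so they have degree $\le d_1$. The closures of $W^0,W^1,\dots,W^{m+1}$ form a chain of irreducible closed subsets of $\Cr_{\le d_1}$, and two consecutive ones must coincide. Hence the closure $H$ of $W^m$ is the closure of the group generated by $W$. Since $W^m$ moves $g_+o$ by at most $4mR$, the degrees in $H$ and in $g_+^{-1}Hg_+$ are bounded in terms of $R$ alone. But $\deg(g_+)\ge\cosh(L-2R)$, while $\bp(g_+)\le ML\max_S\bp$. For $L$ large, Lemma~\ref{lem:rigid} shows that $H$ is a multiquadratic torus, and $Y_1$ lies in a coset of $H$.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:loops}}
Let $w_i$ be the prefixes of a word of length $\ell$ representing $w$. Set $x_i=w_io$ and $r_i=\dist(o,x_i)$. The steps of this path are bounded by a constant $\lambda=\lambda(S)\geq 1$. Choose at most $N+1$ {\bf marked} times, including $0$ and $\ell$, with gaps $\le2\ell/N$. For a marked time $t$ and a level $s>\max(1,r_\ell)$, let $I_t(s)$ be the largest interval of integers containing $t$ on which $r_i>s$; it is empty if $r_t\le s$. At the ends of $I_t(s)$ we have $r_i\le s+\lambda$.

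\subsubsection{Angles}
Set $\Psi(s)=\sum_{r_i>s}e^{s-r_i}$. The angle $\theta_{ij}$ between $x_i$ and $x_j$, seen from $o$, satisfies
\[
\cosh\dist(x_i,x_j)=\cosh(r_i-r_j)+2\sinh (r_i)\sinh (r_j)\sin^2(\theta_{ij}/2).
\]
Within $I_t(s)$ this gives $\theta_{i,i+1}\le Ce^{-r_i}$, hence $\theta_{ij}\le Ce^{-s}\Psi(s)$. Using the formula again, we obtain a constant $R_0=R_0(S,\eta)\ge 0$ such that, if $\Psi(s)\le12/\eta$,
\begin{equation}\label{eq:angle}
\dist(x_i,x_j)\le(r_i-s)+(r_j-s)+R_0\qquad(i,j\in I_t(s)).
\end{equation}
Put $R=R_0+2\lambda$ and $M=6(N+1)/\eta$, and fix $L$ as in Lemma~\ref{lem:segment}.

\subsubsection{Choice of a level}
The integral of $\Psi$ over $\R$ is $\ell+1$. Since $|I_t(s)|\le\ell$ decreases with $s$, the integral of $|I_t(s-L)|-|I_t(s+L)|$ over $[\eta\ell,2\eta\ell]$ is at most $2L\ell$. By Markov's inequality, for $\ell$ large there is $\rho\in[\eta\ell,2\eta\ell]$ such that
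\[
\Psi(\rho-L)+\Psi(\rho)+\Psi(\rho+L)\le\frac{12}{\eta},\qquad
\sum_t\big(|I_t(\rho-L)|-|I_t(\rho+L)|\big)\le ML .
\]

\subsubsection{Excursions}
Suppose that $I_t(\rho)=[i,j]$ is non-empty, and set $v=w_i^{-1}w_j$. If $I_t(\rho+L)$ is empty, then $|v|_S\le ML$. Otherwise write $I_t(\rho\pm L)=[i_\pm,j_\pm]$. The elements $g_\pm=w_i^{-1}w_{i_\pm}$ and $g'_\pm=w_j^{-1}w_{j_\pm}$ have length $\le ML$. By \eqref{eq:angle} and the inequality $r_{i_+}-r_{i_-}\ge2L-\lambda$, they satisfy \eqref{eq:segment} and
\[
\dist(g_\pm o,vg'_\pm o)=\dist(x_{i_\pm},x_{j_\pm})\le R .
\]
If $v_0\in G$ is another solution of these last two inequalities, then $vv_0^{-1}$ is in the set $Y$ of Lemma~\ref{lem:segment}. There are only finitely many quadruples $(g_\pm,g'_\pm)$. So $v$ lies in a finite union of cosets $Ty$ that depends neither on $w$ nor on $\ell$.

The intervals $I_t(\rho)$ are pairwise equal or disjoint. Cut the word at their ends, and at the marked times that they do not cover. There are at most $2N+2$ pieces. Those that are not of the form $v$ have length $\le2\ell/N$ and degree $\le e^{2\rho+2\lambda}\le e^{5\eta\ell}$. Writing each $v$ as $\tau y$ with $\tau\in T$ gives the decomposition. \qed

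\section{Unit equations and subexponential bounds}

We prove Theorem B(3). We may assume $f\in T_f(\bfk)$. Let $\sigma\in\mathrm{Gal}(\kbar/\bfk)$ act on the characters with order $3$ or $4$. Take a non-trivial character $\chi$, with eigenfunction $\varphi$, and set
\[
a=\chi(f),\qquad b=\sigma^2(a)/a .
\]
Since $\sigma^2-1$ is injective on the character group, $b$ is not a root of unity. Moreover $b$ and $\sigma(b)$ generate a subgroup of finite index in the group of eigenvalues. So either $b$ is transcendental, or all eigenvalues are algebraic.

\subsection{From words to equations}
Let $K$ be as in Section~\ref{sec:heights}, of characteristic $0$. Assume that $S\subset\Cr_2(K)$, and that $f\in\langle S\rangle$ is elliptic with $\varphi\circ f=a\varphi$. Choose a finite set $\Sigma$ of places, containing the archimedean ones, outside of which each element of $S$ has an integral formula whose Jacobian has non-zero reduction. Outside $\Sigma$, the group $G$ preserves the Gauss norm of rational functions. Hence \emph{the values of the characters of a torus of $G$ on the elements of $G$ are $\Sigma$-units.} For a point $u$ of $\Gm^j$, we write $h(u)=\sum h(u_i)$.

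\begin{pro}\label{pro:equation}
For every $\varepsilon>0$ there is an integer $j$ such that, for every $\eta>0$, the following holds for $\ell$ large. If $f^n\in S^\ell$, then
\begin{equation}\label{eq:unit}
a^n=P(u)/Q(u),\qquad \deg P,\ \deg Q\le e^{\eta\ell},\qquad h(P,Q)\le e^{\varepsilon\ell},
\end{equation}
where $u$ is a $j$-tuple of $\Sigma$-units in a compositum $K_1$ of at most $j$ quadratic extensions of $K$, and $h(u)\le e^{O(\ell)}$. The field $K_1$ and the coefficients of the polynomials $P$, $Q$ lie in a finite extension of $K$ that depends neither on $n$ nor on $\ell$.
\end{pro}

\begin{proof}
Choose $N$ with $C_S^{2/N}\le e^{\varepsilon/2}$, and set $j=8N+8$. Apply Theorem~\ref{thm:loops} to $f^n$, with a small parameter $\eta'$. By Lemma~\ref{lem:lin}, the elements of each torus are given by a fixed triple of forms whose coefficients are polynomials in the values of a basis of characters. Treat these values as variables, at most two for each toric factor, and compose all the formulas without cancellation. By \eqref{eq:comp} and Lemma~\ref{lem:height}, the resulting triple $\hat w$ has total degree $O(e^{5j\eta'\ell})$ and height $O(e^{5j\eta'\ell+\varepsilon\ell/2})$. At the actual values $u$ of the variables, it is a non-zero multiple of the formula of $f^n$. Write $\varphi=A/B$. Then $(A\circ\hat w)B=a^n(B\circ\hat w)A$ at $u$, and we compare a non-zero coefficient on both sides.
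\end{proof}

An element $\sigma^2$, with $\sigma\in\mathrm{Gal}(\Kbar/K)$, fixes $K_1$ and preserves heights. Therefore
\begin{equation}\label{eq:galois}
h(a^ny)\ge|n|\,h(b)/2\qquad(y\in K_1^\times).
\end{equation}

\subsection{Transcendental eigenvalues}
Let $K\subset\bfk$ be a finitely generated field over which $S$ is defined, and over which $a$ and $\varphi$ are algebraic. If $b$ is transcendental, the exchange lemma shows that $K$ is finite over some $\kappa(t)$ with $b$ transcendental over $\kappa$. Then $h(b)>0$.

We use the theorem of Brownawell--Masser and Voloch \cite{BM,Vo}: if $z_1+\dots+z_M=0$ on a smooth projective curve of genus $g$ in characteristic $0$, if no proper subsum vanishes, and if the functions $z_i$ have their zeros and poles in a set of $s$ points, then $\deg(z_i/z_{i'})\le M^2(s+2g)$.

Normalize one coefficient of $(P,Q)$ to $1$. The equation $P(u)-a^nQ(u)=0$ has $M\le2(e^{\eta\ell}+1)^j$ terms. They are functions on a fixed curve, with $O(Me^{\varepsilon\ell})$ distinct zeros and poles. As $Q(u)\ne0$, some minimal vanishing subsum contains a term of $P$ and a term of $a^nQ$. Their quotient gives $y\in K_1^\times$ with $h(a^ny)=O(M^3e^{\varepsilon\ell})$. Taking $\eta=\varepsilon/(3j)$, we deduce from \eqref{eq:galois} that $|n|=O(e^{2\varepsilon\ell})$. Since $\varepsilon$ is arbitrary, $\delta_{f,S}(\ell)=e^{o(\ell)}$, and the same holds for $\gr_{f,S}\le2\delta_{f,S}+1$.

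\subsection{Algebraic eigenvalues}

\begin{lem}\label{lem:count}
Let $\Gamma\subset\Qbar^\times$ be a finitely generated group of rank $\le r$. Assume that $h(a^ny)\ge c_0|n|$ for all $n\in\Z$ and $y\in\Gamma$, where $0<c_0\le1$. Let $D\ge2$ and $H\ge1$. The number of integers $n$ for which there is a relation
\[
a^ny=P(u)/Q(u),\qquad y\in\Gamma,\quad u\in\Gamma^j,
\]
with $\deg P,\deg Q\le D$, $h(P,Q)\le H$ and $h(u)\le e^D$, is at most $c_0^{-1}HD^{O(1)}$. The exponent depends only on $j$ and $r$.
\end{lem}

\begin{proof}
We argue by induction on $j$, the case $j=0$ being clear. Set $m=j+1$. A relation gives a point $x=(a^ny,u)$ on the hypersurface $\mathcal{X}=\{X_0Q=P\}$ of $\Gm^m$.

\smallskip\noindent{\bf Degenerate relations.--} Suppose that $\mathcal X$ contains the translate by $x$ of a non-trivial one-parameter subgroup $t\mapsto(t^{\nu_0},t^\nu)$. Then $\nu\neq0$, because $Q(u)\ne0$. Comparing powers of $t$, we can replace $P$ and $Q$ by two of their homogeneous parts for the weight $\nu$. Factor out a monomial from each and absorb it in $y$. The remaining exponents generate a lattice of rank $<j$. It has a basis of size $D^{O(1)}$, in which these exponents have coordinates $D^{O(1)}$. We get a relation in $j-1$ variables, with $D^{O(1)}$ in place of $D$, and the induction applies. From now on we consider only the other relations.

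\smallskip\noindent{\bf Complexity.--} Say that a subset of $\Gm^m$ has {\bf type} $(D,H)$ if it is defined by polynomials of degree $\le D$ and height $\le H$. By the arithmetic B\'ezout inequality \cite[\S2.2]{KPS}, its irreducible components have degree $D^{O(1)}$ and height $D^{O(1)}H$. Using their Chow forms, we get $c=c(m)\ge 1$ such that the components have type $(D^c,D^cH)$ and the isolated points have height $\le D^cH$. Fixing some coordinates to be roots of unity, we see that the points of height $\le D^cH$ are Zariski dense in an irreducible set of type $(D,H)$.

Put $D_m=D+1$ and $D_{e-1}=D_e^c$. For $0\le e\le m$, let $H_e(x)$ be the infimum of the $H'\ge H$ such that $x$ lies in an irreducible set of dimension $\le e$ and type $(D_e,H')$. Then $H_m(x)=H$, and $H_e(x)\le H+h(x)\le He^{O(D)}$. So the points $x$ fall into $D^{O(1)}$ classes, in each of which $H_e\le H_e(x)<2H_e$ for fixed numbers $H_e\ge H$, with $H_m=H$. Let $\Delta$ be a large enough power of $D$.

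\smallskip\noindent{\bf Gaps.--} We claim that if $x$ and $x'=\xi x$ are in the same class and $h(\xi)>\Delta H$, then $h(\xi)\in[H_e/\Delta,\Delta H_e]$ for some $e$. If not, let $e$ be minimal with $\Delta H_e<h(\xi)$. We have $e\geq 1$, since $h(x)+h(x')\le\Delta H_0$; and then $H_{e-1}>\Delta h(\xi)$. Choose irreducible sets $Z\ni x$ and $Z'\ni x'$ of dimension $\le e$ and type $(D_e,2H_e)$. A component of $Z\cap\xi^{-1}Z'\cap\mathcal X$ through $x$ has type $(D_{e-1},\Delta h(\xi))$, so its dimension is $e$. Hence $Z=\xi^{-1}Z'\subset\mathcal X$. The relation is not degenerate, so $Z$ has a finite stabilizer, and $\{\xi':\xi'Z\subset Z'\}$ is finite. This set has type $(D_e,D^{O(1)}H_e)$, because the inclusion can be tested on a dense set of points of small height. Thus $h(\xi)\le\Delta H_e$, a contradiction.

\smallskip\noindent{\bf Counting.--} The height defines a norm on $(a^\Z\Gamma)^m\otimes\R$, a space of dimension $\le m(r+1)$. In one class, choose a maximal subset whose mutual distances exceed $\Delta H$. These distances lie in $m+1$ intervals $[\alpha,\Delta^2\alpha]$. A set of diameter $\le\Delta^2\alpha$ is covered by $(7\Delta^2)^{m(r+1)}$ sets of diameter $<\alpha$. Removing the intervals one at a time, starting from the highest, we see that the subset has $D^{O(1)}$ elements. Every point of the class is within $\Delta H$ of one of them, and then the two values of $n$ differ by at most $\Delta H/c_0$.
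\end{proof}

Suppose first that $S$ is defined over a number field $K$ fixed by $\sigma$. By Kronecker's theorem, $h(b)>0$. Apply Lemma~\ref{lem:count} to \eqref{eq:unit}, with $D=e^{\eta\ell}$ and $H=e^{\varepsilon\ell}$, for each of the finitely many fields $K_1$. Its hypothesis is \eqref{eq:galois}, and the group of $\Sigma$-units of $K_1$ has rank $\le2^j|\Sigma|$. We get $\gr_{f,S}(\ell)=O(e^{(\varepsilon+C\eta)\ell})$, where $C$ does not depend on $\eta$. Letting $\eta$ and then $\varepsilon$ go to $0$ gives $\gr_{f,S}(\ell)=e^{o(\ell)}$.

In general, $S$ is defined over a finitely generated subfield of $\bfk$, which is the function field of a geometrically integral variety $V$ over a number field $K_0$. Let $E$ be a finite Galois extension of $K_0$ containing $a$. After shrinking $V$, specialization at a closed point with residue field $K$ defines a homomorphism $G\to\Cr_2(K)$, and the image of $f$ is elliptic and multiplies a non-zero rational function by $a$. By Hilbert's irreducibility theorem, we can take $K$ linearly disjoint from $E$ over $K_0$. Then $\sigma|_E$ extends to an element of $\mathrm{Gal}(\Qbar/K)$. The relations $f^n\in S^\ell$ are preserved by specialization, so the previous bound applies. This proves Theorem~B. \qed

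\subsection{Proof of Corollary C}
A finite subgroup of $\GL_2(\Z)$ of exponent $>2$ has one of the four listed groups as a quotient. So, if $\bfk$ has no such extension, every $T_f$ is multiquadratic, and Theorem B(1), (2) applies.

Conversely, each of the four groups acts on $\Z^2$ without invariant line. A Galois extension with this group defines a two-dimensional torus $T$ with no proper non-trivial $\bfk$-subtorus. The constructions of \S\ref{par:toric} show, in any characteristic, that $T$ is $\bfk$-rational. Restrict a non-trivial character to a general rational curve $\A^1_\bfk\dasharrow T$, to get a non-constant function $\psi\in\kbar(s)$. If $\psi$ takes algebraic values at infinitely many rational numbers, then $\psi\in\Qbar(s)$, and it takes transcendental values at the transcendental elements of $\bfk$. In all cases, some translation $f\in T(\bfk)$ has a transcendental eigenvalue. Then $T_f=T$, and by Theorem B(3) the elliptic element $f$ has infinite order and subexponential distortion. \qed

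\end{document}
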